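\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\Sch{\mathcal S}

\begin{document}

\title{Restricted convolution inequalities: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H\subset\R^n$ be an affine subspace and let $p,q,r\ge2$ satisfy
$\frac1p+\frac1q+\frac1r=1$. Geba, Greenleaf, Iosevich, Palsson and Sawyer
proved the mixed-norm estimate
$$\|(F*G)|_H\|_{L^r(H)}\le
\|F\|_{\Lambda^H_{2,p}(\R^n)}\cdot\|G\|_{\Lambda^H_{2,q}(\R^n)},$$
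and found the norm of $F\mapsto(F*G)|_H$ from $L^2(\R^n)$ to $L^2(H)$. We give
a short, self-contained proof of both statements from Fourier inversion,
Plancherel's theorem and H\"older's inequality. It uses no $TT^*$ argument, no
interpolation theorem and no complex analysis. The Hausdorff--Young
inequality, which the estimate contains, is derived with constant one from a
single truncation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The size of a convolution is controlled by the Fourier transforms of its
factors. The standard estimate of this kind combines the inequalities of
Hausdorff--Young and H\"older: for $F,G\in\Sch(\R^n)$,
\begin{equation}\label{classical}
\|F*G\|_{L^r(\R^n)}\le\|\widehat F\|_{L^p(\R^n)}\|\widehat G\|_{L^q(\R^n)},
\qquad \frac1p+\frac1q+\frac1r=1,\quad r\ge2 .
\end{equation}
Geba, Greenleaf, Iosevich, Palsson and Sawyer \cite{GGIPS} found a version of
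\eqref{classical} in which $F*G$ is restricted to an affine subspace. Their
interest was in \emph{multilinear} convolution operators, which arise when $F$
is a tensor product and the subspace is a diagonal. The purpose of this note
is to give an elementary proof of their theorem.

We write $\widehat F(\zeta)=\int e^{-2\pi ix\cdot\zeta}F(x)\,dx$, and
$\check h(x)=\widehat h(-x)$ for the inverse transform. Affine subspaces carry
their Euclidean Lebesgue measure, $r'$ is the exponent dual to $r$, and
$a_+=\max(a,0)$. The norms of \cite{GGIPS} that we need are the following.

\begin{definition}
Let $H\subset\R^n$ be an affine subspace, parallel to the linear subspace $V$.
For $F\in\Sch(\R^n)$, $\xi\in V$ and $1\le p\le\infty$, set
$$N_F(\xi)=\left(\int_{V^\perp}|\widehat F(\xi+\eta)|^2\,d\eta\right)^{\frac12},
\qquad \|F\|_{\Lambda^H_{2,p}(\R^n)}=\|N_F\|_{L^p(V)} .$$
\end{definition}

\begin{remark}
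The function $N_F$ is bounded and continuous, by dominated convergence, and it
does not change when $F$ is translated. By Plancherel,
$\|F\|_{\Lambda^H_{2,2}}=\|F\|_{L^2(\R^n)}$.
\end{remark}

The result to be proved is \cite[Thm.~1.3]{GGIPS}.

\begin{theorem}\label{main}
Let $H$ be an affine subspace of $\R^n$ of dimension $k$, $1\le k<n$, and let
$2\le p,q,r\le\infty$ with $\frac1p+\frac1q+\frac1r=1$. For all
$F,G\in\Sch(\R^n)$,
\begin{equation}\label{estimate}
\|(F*G)|_H\|_{L^r(H)}\le
\|F\|_{\Lambda^H_{2,p}(\R^n)}\cdot\|G\|_{\Lambda^H_{2,q}(\R^n)} .
\end{equation}
Furthermore, for each fixed $G\in\Sch(\R^n)$,
\begin{equation}\label{norm}
\big\|F\mapsto(F*G)|_H\big\|_{L^2(\R^n)\to L^2(H)}
=\|G\|_{\Lambda^H_{2,\infty}(\R^n)} .
\end{equation}
\end{theorem}

The proof in \cite[Sec.~3.1]{GGIPS} identifies $TT^*$, where $TF=(F*G)|_H$, as
a Fourier multiplier. This gives \eqref{norm} and the case
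$(p,q,r)=(2,\infty,2)$. The case $(2,2,\infty)$ is proved separately, and the
other exponents are obtained by interpolation. That last step is a bilinear
interpolation in mixed-norm spaces, between these two cases and the symmetric
case $(\infty,2,2)$.

Here we compute the Fourier transform of $(F*G)|_H$ and bound it pointwise by
$N_FN_G$. This gives \eqref{norm}, and it reduces \eqref{estimate}, for all
exponents at once, to the scalar Hausdorff--Young inequality.

\begin{lemma}\label{HY}
If $h\in L^1(\R^k)\cap L^\infty(\R^k)$ and $2\le r\le\infty$, then
$\|\check h\|_{L^r(\R^k)}\le\|h\|_{L^{r'}(\R^k)}$.
\end{lemma}

Lemma \ref{HY} is classical, but it is usually deduced from the Riesz--Thorin
theorem, so quoting it would leave an interpolation theorem inside the
argument. We prove it directly, in a few lines. It cannot be bypassed, because
\eqref{estimate} implies it, with the same constant:

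\begin{corollary}\label{equivalent}
For $H,p,q,r$ as in Thm.~\ref{main}, the smallest constant that can be placed
in front of the right side of \eqref{estimate}, for all $F$ and $G$, equals
the best constant in Lemma \ref{HY}.
\end{corollary}

Several of the ideas used below come from earlier work. Integrating the
Fourier transform over the fibers $\xi+V^\perp$ and applying Cauchy--Schwarz
is the textbook proof of the Sobolev trace theorem (see, e.g.,
\cite[Ch.~4]{T96}). The derivation of the case $H=\R^n$ from H\"older and
Hausdorff--Young is noted, in dual form, in \cite[Remark~1.7]{GGIPS}. The proof
of Lemma \ref{HY} follows Marcinkiewicz's scheme of splitting a function at a
variable height and integrating over the height (see \cite[Ch.~1]{BL76}),
which in its usual form loses a constant. Real-variable proofs with constant
one are also known: the original proof of M.~Riesz's convexity theorem
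\cite{R27} is one. Closer to ours are the work of Jodeit and Torchinsky
\cite{JT71} on operators of types $(1,\infty)$ and $(2,2)$, and that of
Karlovich and Maligranda \cite{KM01} and Maligranda \cite{M23} on
interpolation constants when one endpoint is $(\infty,\infty)$. The feature of
our version is a splitting for which the same elementary integral appears on
both sides and cancels. We have not seen it in this form, but claim no
priority for it.

The whole proof of Thm.~\ref{main}, including Lemma \ref{HY}, is in
Sec.~\ref{proofs}. Sec.~\ref{thoughts}, on which it does not depend, contains
the proof of Cor.~\ref{equivalent} and a comment on multilinear operators.

\section{Proofs of Theorem \ref{main} and Lemma \ref{HY}}\label{proofs}

\subsection{Proof of Thm.~\ref{main}}\label{proofmain}

After translating $F$ and choosing orthonormal coordinates, we may suppose
that $H=\R^k\times\{0\}$. Write the frequency variable as
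$(\xi,\eta)\in\R^k\times\R^{n-k}$. Since $\widehat F\widehat G$ is a Schwartz
function, Fourier inversion and Fubini's theorem give
\begin{equation}\label{slice}
(F*G)(x,0)=\check h(x),\quad\text{where}\quad
h(\xi)=\int_{\R^{n-k}}\widehat F(\xi,\eta)\,\widehat G(\xi,\eta)\,d\eta ,
\end{equation}
and $h\in L^1\cap L^\infty$. By Cauchy--Schwarz, $|h|\le N_FN_G$. As
$\frac1{r'}=\frac1p+\frac1q$, Lemma \ref{HY} and H\"older's inequality yield
\begin{equation}\label{chain}
\|(F*G)|_H\|_r=\|\check h\|_r\le\|h\|_{r'}\le\|N_F\|_p\,\|N_G\|_q ,
\end{equation}
which is \eqref{estimate}.

The case $(p,q,r)=(2,\infty,2)$ and the density of $\Sch$ in $L^2$ give the
upper bound in \eqref{norm}. For the lower bound we may assume $G\ne0$. Let
$0<\tau<\|N_G\|_\infty$, take a nonzero $\varphi\in C_0^\infty(\R^k)$ supported
in the open set $\{N_G>\tau\}$, and define $F\in\Sch(\R^n)$ by
$\widehat F(\xi,\eta)=\varphi(\xi)\overline{\widehat G(\xi,\eta)}$. Then
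$F\neq0$ and $h=\varphi N_G^2$, so by Plancherel
$$\|(F*G)|_H\|_2=\|\varphi N_G^2\|_2\ge\tau\|\varphi N_G\|_2=\tau\|F\|_2 .$$
Letting $\tau\nearrow\|N_G\|_\infty$ proves \eqref{norm}. \qed

\subsection{Proof of Lemma \ref{HY}}

The case $r=\infty$ is the triangle inequality, and $r=2$ is Plancherel's
theorem. Let $2<r<\infty$, put $s=r'$, and normalize so that $\int|h|^s=1$.
For $t>0$, split $h=g+(h-g)$, where $g=h\cdot\min(1,t|h|^{s-1})$. Both pieces
are dominated by $|h|$, and
$$|g|\le t|h|^s,\qquad |h-g|=\big(|h|-t|h|^s\big)_+ .$$
The first relation gives $|\check g|\le\|g\|_1\le t$, and hence
$(|\check h|-t)_+\le|\check h-\check g|$. By Plancherel and the second
relation,
\begin{equation}\label{truncated}
\int_{\R^k}\big(|\check h|-t\big)_+^2\,dx\le
\int_{\R^k}\big(|h|-t|h|^s\big)_+^2\,d\xi .
\end{equation}
For $a\ge0$ and $b>0$, rescaling $t$ shows that
$$\int_0^\infty(a-tb)_+^2\,t^{r-3}\,dt=c\,a^rb^{2-r},
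\qquad c=\int_0^1(1-t)^2\,t^{r-3}\,dt ,$$
and $0<c<\infty$ because $r>2$. Integrate \eqref{truncated} against
$t^{r-3}\,dt$, using Tonelli's theorem and this identity on both sides. Since
$rs=r+s$, we obtain
$$c\int|\check h|^r\le c\int_{\{h\ne0\}}|h|^{r+s(2-r)}=c\int|h|^s=c .$$
Thus $\|\check h\|_r\le1$. \qed

\section{Further thoughts}\label{thoughts}

\subsection{Proof of Corollary \ref{equivalent}}

Let $A$ be the best constant in Lemma \ref{HY} and $C$ the best constant in
\eqref{estimate}. The chain \eqref{chain} shows that $C\le A$.

For the converse, keep the coordinates of Sec.~\ref{proofmain}, put $s=r'$, and
let $0\ne h\in C_0^\infty(\R^k)$. Choose $\chi\in C_0^\infty(\R^k)$ with
$0\le\chi\le1$ and $\chi=1$ on the support of $h$, and a real
$\psi\in\Sch(\R^{n-k})$ with $\|\psi\|_2=1$. For $\epsilon>0$ set
$w=(|h|^2+\epsilon)^{1/2}$, and define $F,G\in\Sch(\R^n)$ by
$$\widehat F(\xi,\eta)=h(\xi)\,w(\xi)^{-s/q}\,\psi(\eta),\qquad
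\widehat G(\xi,\eta)=\chi(\xi)\,w(\xi)^{s/q}\,\psi(\eta).$$
By \eqref{slice}, $(F*G)|_H=\check h$. Since $w\ge|h|$ and
$1-\frac sq=\frac sp$, we have $\|N_F\|_p\le\|h\|_s^{s/p}$, while
$\|N_G\|_q\to\|h\|_s^{s/q}$ as $\epsilon\to0$. Therefore
$\|\check h\|_r\le C\|h\|_s$, and $A\le C$ follows by density. \qed

\begin{remark}
Beckner \cite{Be75} proved that the norm of the Fourier transform from
$L^s(\R^k)$ to $L^r(\R^k)$, for $2\le r\le\infty$ and $s=r'$, is
$\big(s^{1/s}r^{-1/r}\big)^{k/2}$. By Cor.~\ref{equivalent}, this is also the
best constant in \eqref{estimate}. It is less than one when $2<r<\infty$.
\end{remark}

\subsection{Multilinear operators}

The proof of \eqref{estimate} uses the regularity of $G$ only to know that
$\widehat F\widehat G$ is a Schwartz function. It therefore applies unchanged
when $G$ is a compactly supported distribution $K$, with the right side
possibly infinite. Take $n=md$ with $m\ge2$,
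$F=f_1\otimes\cdots\otimes f_m$ with $f_j\in\Sch(\R^d)$, and $p=2$. Let $H_0$
be the diagonal $\{(x,\dots,x):x\in\R^d\}$, whose Lebesgue measure is
$m^{d/2}\,dx$. For the operator $T(f_1,\dots,f_m)(x)=(F*K)(x,\dots,x)$ we get
$$\|T(f_1,\dots,f_m)\|_{L^r(\R^d)}\le m^{-\frac d{2r}}\,
\|K\|_{\Lambda^{H_0}_{2,\frac{2r}{r-2}}}\prod_{j=1}^m\|f_j\|_{L^2(\R^d)},
\qquad 2\le r\le\infty .$$
This recovers \cite[Cor.~1.4]{GGIPS}, with no need to approximate $K$ by
smooth kernels.

\end{document}
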